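\documentclass[11pt,twoside]{amsart}

\usepackage{amsmath,amssymb,amsfonts}

\title[Centres of stably equivalent blocks of $PSU(3,q)$]{On Rickard's question and the centre of the principal block of $PSU(3,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem{Cor}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Lemma]{Definition}
\newtheorem{Rem}[Lemma]{Remark}

\newcommand{\F}{{\mathbb F}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\ol}{\overline}


\begin{document}

\begin{abstract}
Let $K$ be the algebraic closure of $\F_p$, let $q$ be a power of $p$, and let $B$ be the principal block of $KPSU(3,q)$, with Brauer correspondent $b$. These blocks are stably equivalent of Morita type. For $q\in\{3,4,5,8\}$, Bouc and Zimmermann found by computer that their centres have Loewy length $3$ and radical squares of different dimensions, and deduced that the equivalence is lost on tensoring with $K[X]/X^p$. We give a short proof of their theorem, valid for all $q>2$, which needs no computer and no character table.
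\end{abstract}

\maketitle

\section*{Introduction}

Let $K$ be a field. By a theorem of Rickard \cite{Ri91}, derived equivalences between finite dimensional $K$-algebras are compatible with tensor products over $K$. In \cite[Question 3.8]{Ri98} he asked whether stable equivalences of Morita type have the same property. Liu, Zhou and Zimmermann \cite{LZZ} gave a counterexample in which not all the algebras are selfinjective. Bouc and Zimmermann \cite[Theorem 14]{BZ} then gave one with symmetric algebras: the principal $p$-block $B$ of $PSU(3,q)$ and its Brauer correspondent $b$, both tensored with $K[X]/X^p$, for $q=p^r\in\{3,4,5,8\}$.

Their proof rests on a GAP computation of the radical series of $Z(B)$ and $Z(b)$, one group at a time. They also describe $Z(b)$ for all $q$, by multiplying out the class sums of the Sylow normaliser \cite[Section 4]{BZ}. Schwabrow \cite[Section 3.3]{Sch} carried out the machine computation for $q\in\{3,4,5,7,8,9\}$, and conjectured that $Z(B)\not\simeq Z(b)$ in general. I know of no earlier proof, for any value of $q$, which avoids the computer.

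This note proves the theorem of Bouc and Zimmermann by hand, for all $q>2$ at once. The Brauer homomorphism maps $Z(B)$ and $Z(b)$ onto one and the same algebra, whose radical square is easy to find. This map is injective on the radical square of $Z(b)$. It is not injective on that of $Z(B)$, because a product of two transvections in dimension $3$ has a non zero fixed vector. In particular Schwabrow's conjecture holds for all $q>2$.

The example, and the idea of tensoring with $K[X]/X^p$ to make the whole centre stable, are due to \cite{BZ}. Congruences between the class multiplication constants of a group with trivial intersection Sylow subgroups and those of the Sylow normaliser were used by Cliff \cite{Cl} for the Suzuki groups, and by Brough and Schwabrow \cite{BS} for the Ree groups. The Brauer homomorphism plays that role here. The analogue of our element $et$ in Lemma~\ref{extra} is one of the generators of the radical used in \cite{BS}, where products are computed from the character table.

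Section~\ref{background} contains the general facts that we use. The theorem is stated and proved in Section~\ref{example}, up to one calculation inside the Sylow normaliser, which is done in Section~\ref{normaliser}.

\section{Background}\label{background}

From now on $K$ is the algebraic closure of $\F_p$. Algebras and modules are finite dimensional over $K$, and $\otimes$ means $\otimes_K$. We write $Z(A)$ for the centre of an algebra $A$, and $J^n(A)$ for the $n$-th power of its radical $J(A)$.

\begin{Def}[Brou\'e \cite{Br}]
Two algebras $A$ and $A'$ are \emph{stably equivalent of Morita type} if there are bimodules ${}_AU_{A'}$ and ${}_{A'}V_A$, projective on either side, such that the bimodules $U\otimes_{A'}V$ and $V\otimes_AU$ are direct sums of a projective bimodule with $A$ and with $A'$ respectively.
\end{Def}

Identify $Z(A)$ with the endomorphism ring of the bimodule $A$. The \emph{stable centre} $Z^{st}(A)$ is its quotient by the ideal of endomorphisms which factor through a projective bimodule.

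\begin{Prop}[{Brou\'e \cite[Proposition 5.4]{Br}}]\label{broue}
Algebras which are stably equivalent of Morita type have isomorphic stable centres.
\end{Prop}

The next two statements are variants of \cite[Remark 8 and Corollary 12]{BZ}. The direct argument below replaces the use of Cartan matrices there.

\begin{Lemma}\label{stable}
Let $A$ be an algebra and $\Lambda=A\otimes K[X]/X^p$. Then $Z^{st}(\Lambda)=Z(\Lambda)=Z(A)\otimes K[X]/X^p$.
\end{Lemma}

\begin{proof}
The multiplication $\mu:\Lambda\otimes\Lambda\to\Lambda$ is onto. So an endomorphism of the bimodule $\Lambda$ which factors through a projective has the form $\mu\varphi$, for some bimodule map $\varphi:\Lambda\to\Lambda\otimes\Lambda$. Put $Y=X\otimes1-1\otimes X$. Since $X\varphi(1)=\varphi(1)X$, we have $Y\varphi(1)=0$. Taking $X\otimes 1$ and $Y$ as variables shows that $\Lambda\otimes\Lambda$ is free over $K[Y]/Y^p$. Hence $\varphi(1)\in Y^{p-1}(\Lambda\otimes\Lambda)\subseteq\ker\mu$, and $\mu\varphi=0$. This is the first equality, and the second is clear.
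\end{proof}

\begin{Cor}\label{criterion}
Suppose that $J^3(Z(A))=0=J^3(Z(A'))$ and that $\dim J^2(Z(A))\neq\dim J^2(Z(A'))$. Then $A\otimes K[X]/X^p$ and $A'\otimes K[X]/X^p$ are not stably equivalent of Morita type.
\end{Cor}

\begin{proof}
The radical of $Z(A)\otimes K[X]/X^p$ is generated by $J(Z(A))$ and $X$, so its $(p+1)$-th power is $J^2(Z(A))\otimes X^{p-1}$. The same holds for $A'$. Now apply Lemma~\ref{stable} and Proposition~\ref{broue}.
\end{proof}

Let $H$ be a finite group. We write elements of $KH$ as $z=\sum_hz_hh$, we denote the augmentation by $\varepsilon$, and $U^+\in KH$ is the sum of the elements of a subset $U\subseteq H$. The $p$-part and the $p'$-part of $h\in H$ are $h_p$ and $h_{p'}$. For a $p$-subgroup $Q$ of $H$, the \emph{Brauer homomorphism}
$$Z(KH)\longrightarrow KC_H(Q),\qquad z\longmapsto\sum_{h\in C_H(Q)}z_hh,$$
is a homomorphism of algebras \cite[Chapter 4]{Na}. It preserves $\varepsilon$, since the $Q$-conjugacy classes outside $C_H(Q)$ have size divisible by $p$.

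The two remaining lemmas are classical, and we recall their proofs.

\begin{Lemma}[Reynolds \cite{Re}]\label{reynolds}
If $z\in Z(KH)$ satisfies $z_h=z_{h_{p'}}$ for all $h\in H$, then $zJ(KH)=0$.
\end{Lemma}

\begin{proof}
The trace functions of the simple $KH$-modules form a basis of the space of class functions $H\to K$ whose value at $h$ depends only on $h_{p'}$. So $h\mapsto z_{h^{-1}}$ is a linear combination of them, and therefore $(za)_1=0$ for all $a\in J(KH)$. Replacing $a$ by $ah^{-1}$ gives $(za)_h=0$ for all $h$.
\end{proof}

\begin{Lemma}[{cf.\ \cite[Section 11.2]{KZ}}]\label{TI}
Let $S\neq1$ be a Sylow $p$-subgroup of a finite group $G$, with normaliser $N$, and suppose that $S\cap gSg^{-1}=1$ for all $g\notin N$. Suppose also that $KN$ has only one block, and that $e\in Z(KG)$ is an idempotent with $(1-e)KG$ semisimple. Then $B=eKG$ and $KN$ are stably equivalent of Morita type.
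\end{Lemma}

\begin{proof}
The group $S\times S$ acts freely on $G\setminus N$. So as a $KN$-bimodule $KG$ is the direct sum of $KN$ and a projective, and the same follows for $KG\otimes_{KN}KG$. As $p\nmid[G:N]$, multiplication splits, and $KG\otimes_{KN}KG\simeq KG\oplus P$ as $KG$-bimodules. By the Krull--Schmidt theorem $P$ is projective over $N\times N$, hence over $G\times G$. Multiplying by $e$ on both sides gives $B\otimes_{KN}B\simeq B\oplus ePe$.

Next, $(1-e)KG$ is a projective bimodule, while the bimodule $KN$ is indecomposable and not projective. By Krull--Schmidt again, $B\otimes_BB=B$ is the direct sum of $KN$ and a projective $KN$-bimodule. So we may take $U={}_BB_{KN}$ and $V={}_{KN}B_B$.
\end{proof}

\section{The Example}\label{example}

Let $q=p^r$, write $\ol x=x^q$ for $x\in\F_{q^2}$, and put $\gamma=\gcd(3,q+1)$. Let $\Gamma\leq\F_{q^2}^\times$ be the subgroup of order $\gamma$, and let $G=PSU(3,q)=SU(3,q)/\Gamma$, for the hermitian form $x_1\ol y_3+x_2\ol y_2+x_3\ol y_1$ on $\F_{q^2}^3$.

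We use the standard description of $G$, for which see \cite[II, \S10]{Hu}. The group $G$ is simple if $q>2$. It acts doubly transitively on the $q^3+1$ isotropic lines, which we call points. The stabiliser of the first coordinate line is $N=S\rtimes C$, where $S$ and $C$ consist of the images of the matrices
$$u(y,z)=\begin{pmatrix}1&y&z\\0&1&-\ol y\\0&0&1\end{pmatrix}\quad(y\ol y+z+\ol z=0),\qquad
d(x)=\begin{pmatrix}x&0&0\\0&\ol x/x&0\\0&0&1/\ol x\end{pmatrix}\quad(x\neq0)$$
respectively. Here $C\simeq\F_{q^2}^\times/\Gamma$, and $S$ is a Sylow $p$-subgroup of order $q^3$ which permutes the other $q^3$ points regularly. Let $T\leq S$ be the subgroup of order $q$ formed by the $u(0,z)$. We have
$$[u(y,z),u(y',z')]=u(0,\,y'\ol y-y\ol{y'}),\qquad d(x)\,u(y,z)\,d(x)^{-1}=u(x^2y/\ol x,\,x\ol xz),$$
and $x^2=\ol x$ only for $x\in\Gamma$. This gives the following facts.
\begin{enumerate}
\item[(a)] Each element of $S\setminus\{1\}$ fixes exactly one point. Hence $N=N_G(S)$, and $S\cap gSg^{-1}=1$ for $g\notin N$.
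\item[(b)] The subgroup $T$ is central in $S$, the quotient $S/T$ is abelian, and the $S$-conjugacy class of any $s\in S\setminus T$ is $sT$.
\item[(c)] An element $c\neq1$ of $C$ has no non trivial fixed point on $S/T$.
\item[(d)] The group $C$ is transitive on $T\setminus\{1\}$. Each stabiliser is the subgroup $C_0$, of order $(q+1)/\gamma$, defined by $x\ol x=1$.
\end{enumerate}
Put $M=SC_0$, a normal subgroup of $N$. By (a)--(d),
\begin{equation}\label{cent}
M=C_G(T),\qquad\text{and}\qquad C_G(s)\leq M\ \text{ for all } s\in S\setminus\{1\}.
\end{equation}
We shall compare $Z(KG)$ and $Z(KN)$ through the algebra
$$R=Z(KN)\cap KM.$$
Proposition~\ref{local} in Section~\ref{normaliser}, which uses nothing beyond the facts just listed, states that
\begin{equation}\label{R}
\text{$R$ is local, and $J^2(R)$ has basis $\{S^+c\mid 1\neq c\in C_0\}$.}
\end{equation}

For $H\in\{G,N\}$, put $J_H=J(Z(KH))$ and let $\beta_H:Z(KH)\to KM$ be the Brauer homomorphism with respect to $T$.

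\begin{Lemma}\label{brauer}
Let $H\in\{G,N\}$.
\begin{enumerate}
\item The image of $\beta_H$ is $R$.
\item If $\beta_H(z)$ is a linear combination of the $S^+c$ with $c\in C_0$, then $zJ(KH)=0$. In particular $(\ker\beta_H)J(KH)=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) It suffices to show that elements $m$ and $gmg^{-1}$ of $M$, where $g\in G$, are conjugate in $N$. Both $T$ and $g^{-1}Tg$ lie in $C_G(m)$. A Sylow $p$-subgroup of $C_G(m)$ containing $T$ lies in $S$, by (a). So there is $h\in C_G(m)$ with $hg^{-1}Tgh^{-1}\leq S$. By (a) again $gh^{-1}\in N$, and this element conjugates $m$ to $gmg^{-1}$.

(2) By Lemma~\ref{reynolds} it suffices to check that $z_h=z_{h_{p'}}$ whenever $h_p\neq1$. After conjugating we may assume that $h_p\in S$. By \eqref{cent}, $h$ and $h_{p'}$ then lie in $M$, and they lie in the same coset of $S$. So their coefficients agree.
\end{proof}

\begin{Prop}\label{compare}
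Let $H\in\{G,N\}$ and let $e$ be the principal block idempotent of $KH$. Then $\beta_H(e)=1$, the algebra $(1-e)KH$ is semisimple, and $J_H=J(Z(eKH))$. Moreover $J_H^3=0$ and
$$\dim J_H^2=\frac{q+1}{\gamma}-1+\dim\big(J_H^2\cap\ker\beta_H\big).$$
\end{Prop}

\begin{proof}
The idempotent $\beta_H(e)$ of the local algebra $R$ has augmentation $1$, so it equals $1$. By Lemma~\ref{brauer}(2) we get $(1-e)J(KH)=0$. Thus $(1-e)KH$ is semisimple and $J_H=J(Z(eKH))$.

Since $\beta_H$ maps onto $R$, it maps $J_H$ onto $J(R)$, and $J_H^2$ onto $J^2(R)$. The dimension formula now follows from \eqref{R}. Finally \eqref{R} and Lemma~\ref{brauer}(2) give $J_H^2J(KH)=0$, so $J_H^3=0$.
\end{proof}

The two groups differ in the last term of this formula.

\begin{Lemma}\label{extra}
We have $J_N^2\cap\ker\beta_N=0$. If $q>2$, then $J_G^2\cap\ker\beta_G\neq0$.
\end{Lemma}

\begin{proof}
The map $\beta_N$ is the identity on the subalgebra $R$ of $Z(KN)$, so $J_N=J(R)\oplus(J_N\cap\ker\beta_N)$. The second summand annihilates $J_N$, by Lemma~\ref{brauer}(2). Hence $J_N^2=J^2(R)$, on which $\beta_N$ is injective.

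Now let $q>2$, and let $e$ be the principal block idempotent of $KG$. The Steinberg character $\St$, whose value at $g$ is the number of points fixed by $g$ minus one, is irreducible of degree $q^3$. So it forms a block of defect zero, whose idempotent $f\in KG$ is the reduction modulo $p$ of
$$\frac{1}{[G:S]}\sum_{g\in G}\St(g^{-1})\,g .$$
It is well known that $e=1-f$ \cite{Hum}, and here is the reason. By Proposition~\ref{compare}, an irreducible character $\chi$ outside the principal block has defect zero, so it restricts to a multiple of the regular character of $S$. As $N/S$ is abelian, $\chi$ occurs in $\mathrm{Ind}_N^G\lambda$ for a linear character $\lambda$. Comparing degrees, $\mathrm{Ind}_N^G\lambda-\chi$ is a linear character of the simple group $G$, hence trivial. So $\lambda=1$ and $\chi=\St$.

Let $\mathcal T$ be the conjugacy class of $G$ which contains $T\setminus\{1\}$, and put
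$$t=1+\mathcal T^+ .$$
By the proof of Lemma~\ref{brauer}(1) we have $\mathcal T\cap M=T\setminus\{1\}$, so $\beta_G(et)=T^+$, an element of square zero. Thus $et$ is not a unit of the local algebra $Z(eKG)$, and $(et)^2\in J_G^2\cap\ker\beta_G$. By (a), $\St$ vanishes on $\mathcal T$, so $ft=f$ and
$$(et)^2=t^2-f .$$

It remains to see that $t^2\neq f$. Let $x$ generate $\F_{q^2}^\times$, and let $d\in C$ be the image of $d(x)$. We compare the coefficients of $d$.

Since $q>2$ we have $x\ol x\neq1$, so $d\notin M$, and $C_S(d)=1$ by \eqref{cent}. Now $d$ fixes the first and the third coordinate lines, and $S$ is regular on the points other than the first. So $d$ fixes exactly two points, and $f_d=[G:S]^{-1}\neq0$.

On the other hand, each element in the support of $t$ lifts to a matrix of $SU(3,q)$ which fixes a plane pointwise. Two planes in $\F_{q^2}^3$ meet non trivially, so each element in the support of $t^2$ has a lift with eigenvalue $1$. The eigenvalues $x$, $x^{q-1}$, $x^{-q}$ of $d(x)$ have order at least $q+1>3$, so none of them lies in $\Gamma$. Hence no lift of $d$ has eigenvalue $1$, and $(t^2)_d=0$.
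\end{proof}

\begin{Theorem}\label{main}
Let $q$ be a power of $p$, let $B$ be the principal block of $KPSU(3,q)$, and let $b$ be its Brauer correspondent in the normaliser of a Sylow $p$-subgroup. Then $B$ and $b$ are stably equivalent of Morita type. If $q>2$, then $Z(B)$ and $Z(b)$ both have Loewy length $3$,
$$\dim J^2(Z(B))>\dim J^2(Z(b))=\frac{q+1}{\gcd(3,q+1)}-1,$$
and $B\otimes K[X]/X^p$ and $b\otimes K[X]/X^p$ are not stably equivalent of Morita type.
\end{Theorem}

\begin{proof}
The normal subgroup $S$ acts trivially on all simple $KN$-modules, so $KN$ has no semisimple block. By Proposition~\ref{compare} it has only one block, and $b=KN$. The first assertion now follows from (a), Proposition~\ref{compare} and Lemma~\ref{TI}.

Let $q>2$. By Proposition~\ref{compare}, the radicals of $Z(B)$ and $Z(b)$ are $J_G$ and $J_N$, and both have cube zero. Together with Lemma~\ref{extra}, the same proposition gives the displayed relation. Its right hand side is positive, so both Loewy lengths equal $3$. Corollary~\ref{criterion} gives the last assertion.
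\end{proof}

\begin{Rem}
The case $q=2$ has to be excluded: $PSU(3,2)$ has a normal $2$-complement and $N=S$, so $B\simeq KS=b$. For $q>2$, it is suggested in \cite[Remark 15]{BZ} that the two dimensions differ by exactly $1$. We have proved that they differ by at least $1$. Equality amounts to saying that $t^2-f$ spans $J_G^2\cap\ker\beta_G$, which is neither proved nor needed here.
\end{Rem}

\section{The part of the centre of $KN$ supported on $C_G(T)$}\label{normaliser}

We now prove \eqref{R}. It could be read off from the multiplication table of $Z(KN)$ in \cite[Section 4]{BZ}, but multiplication by $T^+$ makes that table unnecessary.

\begin{Prop}\label{local}
The algebra $R=Z(KN)\cap KM$ is local, and the elements $S^+c$, for $1\neq c\in C_0$, form a basis of $J^2(R)$.
\end{Prop}

\begin{proof}
Since $N/S$ is abelian, each coset $Sc$ is a union of $N$-classes. So $R$ is graded by $C_0$, with $R_c$ the span of the class sums in $Sc$. Put $I=R\cap\ker\varepsilon$ and $I_c=R_c\cap\ker\varepsilon$.

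By (b) and (d), the coefficients of an element of $R_1$ are constant on $T\setminus\{1\}$ and on each coset $sT\neq T$. Hence $R_1=K\oplus I_1$ with $T^+\in I_1\subseteq T^+KS$. As $(T^+)^2=0$, we get $I_1^2=0$.

Let $1\neq c\in C_0$. By (c), the group $S/T$ acts freely on $Sc$ by conjugation, and $s\mapsto scs^{-1}c^{-1}$ induces a bijection of $S/T$. So the $q^2$ conjugates of $c$ under $S$ represent the cosets of $T$ in $Sc$. They form the $N$-class of $c$, and its sum $D_c$ satisfies $T^+D_c=S^+c$. Every other element of $Sc$ is conjugate to an element of $c(T\setminus\{1\})$, so by (d) these other elements form a single class. Thus $R_c=I_c$ has basis $D_c$, $S^+c$, and
\begin{equation}\label{kernel}
\text{multiplication by $T^+$ on $I_c$ has kernel and image $KS^+c$}\qquad(c\neq1).
\end{equation}

In particular $I=\bigoplus_cI_c$. Let $W$ be the span of the $S^+c$ with $1\neq c\in C_0$. We have just seen that $W=T^+I\subseteq I^2$. Also $WI=0$, because $S^+c\cdot a=\varepsilon(a)S^+cc'$ for $a\in R_{c'}$. Therefore $T^+I^2=0$, and \eqref{kernel} gives
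$$I_cI_{c'}\subseteq W\qquad\text{whenever }cc'\neq1 .$$

Finally let $a\in I_c$ and $a'\in I_{c^{-1}}$, with $c\neq1$. The product $aa'$ is supported on $S$, and for $s\in S$
$$(aa')_s=\sum_{m\in Sc}a_m\,a'_{m^{-1}s}.$$
The summand is constant on the orbits of the $p$-group $C_S(s)/T$, which acts freely on $Sc$ by conjugation. This group is non trivial: it contains $sT$ if $s\notin T$, and it is $S/T$ if $s\in T$. Hence $aa'=0$.

Altogether $I^2=W$ and $I^3=0$. Since $I$ has codimension $1$, the algebra $R$ is local with radical $I$.
\end{proof}

\end{document}
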